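\documentclass[oneside,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\N}{\mathcal N}
\renewcommand{\L}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Jump inequalities for the normalized Cauchy transform]
{Sharp jump and variational inequalities for the normalized Cauchy transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be any finite positive measure on the circle. Poltoratski proved
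that the normalized Cauchy transform $K(f\mu)/K\mu$ has boundary limits
$\mu$-almost everywhere. We determine how often it can fluctuate on the way.
For $1\le p\le2$, the radii carrying $n$ jumps of size $\lambda$ have
$\mu$-measure at most $C(\log(en)/n)^{p/2}\lambda^{-p}\|f\|_p^p$, with $C$
absolute, and the logarithm is necessary. Hence the $q$-variational
inequalities hold for all $q>2$ and all measures, while the endpoint jump
inequality fails even for bounded functions. The proofs use conditioned
Brownian motion, comparison with a martingale, and lacunary polynomials.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and main results}
Let $\D$ be the unit disc, $\T$ the unit circle and $m$ the normalized
Lebesgue measure on $\T$. For a finite positive measure $\mu\ne0$ on $\T$ and
$f\in L^1(\mu)$, the normalized Cauchy transform is the holomorphic function
\[
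 C_\mu f=\frac{K(f\mu)}{K\mu},\qquad\text{where}\quad
 K\sigma(z)=\int_\T\frac{d\sigma(\zeta)}{1-z\bar\zeta},\quad z\in\D .
\]
For $\mu=m$ this is the Riesz projection. For a singular probability measure
it is Clark's unitary operator from $L^2(\mu)$ onto a model space \cite{Cl},
a basic object in the theory of rank one perturbations. Aleksandrov \cite{Al}
proved that $C_\mu$ maps $L^p(\mu)$ into $H^p$ for $1<p\le2$. Poltoratski
\cite{P93} discovered that $C_\mu f$ has nontangential limits $\mu$-almost
everywhere, and that they equal $f$ on the singular part of $\mu$; see
\cite{JL} for another proof. In \cite{P03} he showed that the nontangential
maximal function of $C_\mu f$ is bounded on $L^p(\mu)$ for $1<p<2$ and is of
weak type $(2,2)$. He also showed that $C_\mu$ is in general unbounded on
$L^p(\mu)$ for $p>2$.

For martingales and ergodic averages, convergence and maximal theorems are
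consequences of universal bounds on the number of fluctuations. The problem
we solve is whether such bounds exist for $C_\mu$, and what their size is.
For a complex function $a$ on a subset of $\R$ and $\lambda>0$, put
\begin{align*}
 \N_\lambda(a)&=\sup\{N:\ \exists\ s_1<t_1\le s_2<\dots\le s_N<t_N,\
 |a(t_i)-a(s_i)|>\lambda\text{ for all }i\},\\
 V_q(a)&=\sup_{t_0<\dots<t_N}\Big(\sum_{i=1}^N|a(t_i)-a(t_{i-1})|^q\Big)^{1/q}.
\end{align*}
For $\xi\in\T$ and $|\beta|<\pi/2$, the circular arc
\[
 \gamma_{\xi,\beta}(s)=\xi\,\frac{se^{i\beta}-1}{se^{i\beta}+1},\qquad s\ge1,
\]
approaches $\xi$ at angle $\beta$ to the radius, and $\gamma_{\xi,0}$ is the
radius itself. For $g$ continuous on $\D$ and $0\le\alpha<\pi/2$, define the
lower semicontinuous functions
\[
 \N^\alpha_\lambda(g)(\xi)=\sup_{|\beta|\le\alpha}\N_\lambda(g\circ\gamma_{\xi,\beta}),
 \qquad
 V^\alpha_q(g)(\xi)=\sup_{|\beta|\le\alpha}V_q(g\circ\gamma_{\xi,\beta}).
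\]

\begin{thm}\label{main}
Let $0\le\alpha<\pi/2$. There is a constant $C_\alpha$ such that for every
finite positive measure $\mu\neq0$ on $\T$ and all $p\in[1,2]$,
$f\in L^p(\mu)$, $\lambda>0$ and $n\ge1$,
\begin{equation}\label{eq:main}
 \mu\big(\{\N^\alpha_\lambda(C_\mu f)\ge n\}\big)
 \le C_\alpha\Big(\frac{\log(en)}{n}\Big)^{p/2}
 \frac{\|f\|^p_{L^p(\mu)}}{\lambda^p}.
\end{equation}
\end{thm}

In the classical settings there is no logarithm. The jump inequality
$\|\lambda\sqrt{\N_\lambda}\|_p\le C_p\|f\|_p$, $1<p<\infty$, holds for
martingales \cite{PX,Bo89}, ergodic averages \cite{JKRW}, truncated singular
integrals \cite{JSW} and symmetric diffusion semigroups \cite{MSZ}. By the
last result and the theorem of M.~Riesz, it holds for $C_m$ along radii. For
general measures it fails, and \eqref{eq:main} has the correct order.

\begin{thm}\label{sharp}
\emph{(i)} There is $c>0$ such that for every $n\ge1$ one can find a finitely
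supported probability measure $\mu$ and a function $f$ with $|f|\le1$ and
\[
 \mu\big(\{\N^0_\lambda(C_\mu f)\ge n\}\big)\ge\frac12
 \qquad\text{for}\quad\lambda=c\sqrt{\log(en)/n}.
\]

\emph{(ii)} Let $\ell:(0,1)\to(0,\infty)$ satisfy
$\ell(\lambda)=o(\log(1/\lambda))$ as $\lambda\to0$. There are a singular
probability measure $\mu$, a function $f$ with $|f|\le1$ and a sequence
$\lambda_k\to0$ such that
\[
 \lambda_k^2\,\N^0_{\lambda_k}(C_\mu f)/\ell(\lambda_k)\longrightarrow\infty
 \qquad\mu\text{-almost everywhere}.
\]
\end{thm}

The logarithm does not affect the $q$-variation for $q>2$. We obtain the
following analogue of L\'epingle's inequality \cite{Le}.

\begin{thm}\label{var}
Let $q>2$ and $0\le\alpha<\pi/2$. With respect to $\mu$, the operator
$f\mapsto V^\alpha_q(C_\mu f)$ is of weak type $(1,1)$, of weak type $(2,2)$,
and of strong type $(p,p)$ for $1<p<2$. The bounds do not depend on $\mu$.
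\end{thm}

The exponent $q=2$ is excluded by Theorem \ref{sharp}(ii), and strong type for
$p>2$ is excluded by \cite{P03}. On compact subsets of $\D$ we have
$|C_\mu f|\le C\|f\|_{L^1(\mu)}/\mu(\T)$, because $\Re K\mu\ge\mu(\T)/2$. So
Theorem \ref{var} contains the maximal inequalities of \cite{P03}, which are
the closest earlier results. Variational estimates for truncated Cauchy
integrals are known for Lebesgue measure \cite{CJRW}, for Muckenhoupt weights
\cite{MTX} and for uniformly rectifiable measures \cite{MT}. In those cases the
unnormalized transform is bounded. For general $\mu$ we have not seen the
question treated in print, and to our knowledge it was not known whether
$V_q^0(C_\mu f)$ is finite $\mu$-almost everywhere for any $q<\infty$.

We record the consequences for model spaces and for resolvents.

\begin{corollary}\label{cor}
Let $\lambda>0$ and $n\ge1$.

\emph{(i)} Let $\Theta$ be an inner function with $\Theta(0)=0$, let $\mu$ be
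any of its Clark measures, and let $g\in H^2\ominus\Theta H^2$. Then
\[
 \mu\big(\{\N^0_\lambda(g)\ge n\}\big)\le C\,\frac{\log(en)}{n\lambda^2}\,\|g\|_{H^2}^2 .
\]

\emph{(ii)} Let $A$ be a self-adjoint operator, let $\varphi\ne0$ and $\psi$ be
vectors, and let $\mu$ be the spectral measure of $\varphi$. Put
$G(z)=\langle(A-z)^{-1}\psi,\varphi\rangle/\langle(A-z)^{-1}\varphi,\varphi\rangle$.
Then
\[
 \mu\big(\{x\in\R:\N_\lambda(G(x+iy):y>0)\ge n\}\big)
 \le C\,\frac{\log(en)}{n\lambda^2}\,\|\psi\|^2 .
\]
\end{corollary}

\subsection{Methods and further results}
The usual way to count the jumps of a family of operators is to subtract a
martingale and bound the remainder by a square function \cite{JKRW,JSW}. We
also subtract a martingale. By Theorem \ref{sharp}, however, the remainder
must be treated differently.

It is convenient to work with the Herglotz transform
\[
 H\sigma(z)=\int_\T\frac{\zeta+z}{\zeta-z}\,d\sigma(\zeta)=2K\sigma(z)-\sigma(\T).
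\]
Let $\P^\xi$ be the law of Brownian motion $B$ in $\D$, started at $0$ and
conditioned to exit at $\xi$. We write $g(B)$ for the function
$t\mapsto g(B_t)$ on the lifetime of $B$. The first step is an estimate along
these paths.

\begin{thm}\label{brown}
Let $\nu$ be a probability measure on $\T$ and $\P=\int\P^\xi\,d\nu(\xi)$. Let
$p\in[1,2]$, let $F\in L^p(\nu)$ be real, and put $g=H(F\nu)/H\nu$. Then for
all $\lambda>0$ and $n\ge1$,
\[
 \P\big(\N_\lambda(g(B))\ge n\big)
 \le C\Big(\frac{\log(en)}{n}\Big)^{p/2}\frac{\|F\|^p_{L^p(\nu)}}{\lambda^p}.
\]
\end{thm}

The martingale is $u(B)$, where $u=\Re H(F\nu)/\Re H\nu$ is the ratio of the
Poisson integrals. The main point is that $|g-u|^2-u^2$ is also a local
martingale along $B$. This bounds the energy that $g-u$ spends in each dyadic
range of its modulus. About $\log n$ such ranges matter, and this is the
source of the logarithm.

The second step passes from Brownian paths to the arcs $\gamma_{\xi,\beta}$.
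It involves no measure.

\begin{thm}\label{trans}
Let $0\le\alpha<\pi/2$. There is $c_\alpha\in(0,1]$ with the following
property. If $g$ is holomorphic on $\D$ and
$\N_\lambda^\alpha(g)(\xi)\ge n\ge1$, then
\[
 \P^\xi\big(\N_{\lambda/8}(g(B))\ge c_\alpha n\big)\ge c_\alpha .
\]
\end{thm}

For maximal functions, comparisons of this kind go back to Burkholder, Gundy
and Silverstein \cite{BGS}. Our proof combines Brownian loops with the maximum
principle, which is a classical device (see \cite{Da,Du}). For Theorem
\ref{sharp} we construct an analytic martingale with many jumps. We then
realize it along radii by a lacunary substitution of the type used by Bourgain
\cite{Bo83}.

\medskip

Section \ref{S2} collects the tools. Theorem \ref{brown} is proved for $p=2$ in
Section \ref{S3} and for $p<2$ in Section \ref{S4}. Section \ref{S5} contains
the proofs of Theorems \ref{trans} and \ref{main}. We deduce Theorem \ref{var}
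and Corollary \ref{cor} in Section \ref{S6}, and prove Theorem \ref{sharp} in
Section \ref{S7}. The letters $C$ and $c$ stand for positive absolute
constants, and dependence on a parameter is shown by a subscript.

\section{Preliminaries and auxiliary lemmas}\label{S2}

We use the following standard facts about conditioned Brownian motion
\cite{Do,Du}. Let $h$ be a positive harmonic function on a plane domain
$\Omega$. Let $B$ be the $h$-process started at $z\in\Omega$, and let $T$ be
its exit time from a relatively compact subdomain.

\begin{enumerate}
\item[(B1)] Up to any stopping time $\sigma\le T$, the law of $B$ has density
$h(B_\sigma)/h(z)$ with respect to that of ordinary Brownian motion.

\item[(B2)] For real $\phi\in C^2(\Omega)$ put
\[
 \L\phi=\frac{\Delta(h\phi)}{2h}=\frac12\Delta\phi+\nabla\log h\cdot\nabla\phi .
\]
Then $\phi(B_{t\wedge T})-\int_0^{t\wedge T}\L\phi(B_s)\,ds$ is an
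$L^2$-bounded martingale with quadratic variation
$\int_0^{t\wedge T}|\nabla\phi(B_s)|^2ds$.

\item[(B3)] A conformal map sends the $h$-process to a time change of the
process associated with the transported harmonic function.

\item[(B4)] In $\Pi=\{\Re w>0\}$, the process $W$ associated with $h(w)=\Re w$
has the law of $|(b_1,b_2,b_3)|+ib_4$, where $(b_1,\dots,b_4)$ is a Brownian
motion in $\R^4$.
\end{enumerate}

The law $\P^\xi$ corresponds to $h(z)=\Re\frac{\xi+z}{\xi-z}$. By (B1),
$\P=\int\P^\xi d\nu(\xi)$ is therefore the law of the $h$-process from $0$ with
$h=\Re H\nu$. We also note the rules
\begin{equation}\label{rules}
\begin{split}
 \L(\psi\circ\phi)&=\psi'(\phi)\L\phi+\tfrac12\psi''(\phi)|\nabla\phi|^2,\\
 \L(\phi_1\phi_2)&=\phi_1\L\phi_2+\phi_2\L\phi_1+\nabla\phi_1\cdot\nabla\phi_2 .
\end{split}
\end{equation}

The first lemma is the stopping time argument of \cite{PX,Bo89}, with a drift
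added. Only the negative part of the drift has to be estimated.

\begin{lemma}\label{semi}
Let $\sigma$ be a finite stopping time and let
$X_t=X_0+Y_t+\int_0^tb_s\,ds$ for $0\le t\le\sigma$. Assume that $Y$ is a real
continuous $L^2$-bounded martingale with $Y_0=0$, and that $b$ is real with
$\E\int_0^\sigma|b_s|ds<\infty$. Then for $\delta>0$,
\[
 \delta^2\,\E\N_\delta(X)\le16\,\E Y_\sigma^2+2\delta\,\E(X_\sigma-X_0)
 +4\delta\,\E\int_0^\sigma b_s^-\,ds .
\]
\end{lemma}

\begin{proof}
We have $\N_\delta(X)\le\N_{\delta/2}(Y)+2\delta^{-1}\int_0^\sigma|b_s|ds$ and
\[
 \E\int_0^\sigma|b_s|\,ds=\E(X_\sigma-X_0)+2\,\E\int_0^\sigma b_s^-\,ds .
\]
Stop $Y$ at $\sigma$. Let $\tau_0=0$ and
$\tau_{k+1}=\inf\{t>\tau_k:|Y_t-Y_{\tau_k}|=\delta/4\}$, and let $N$ be the
number of $k\ge1$ with $\tau_k<\infty$. If $s<t$ and $|Y_t-Y_s|>\delta/2$, then
$(s,t)$ contains one of these $\tau_k$. Hence $\N_{\delta/2}(Y)\le N$.
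Orthogonality of the increments $Y_{\tau_{k+1}}-Y_{\tau_k}$ gives
$(\delta/4)^2\E N\le\E Y_\sigma^2$.
\end{proof}

Until the end of Section \ref{S4}, we fix $\nu$ and $F$ as in Theorem
\ref{brown} and set
\[
 M=H\nu,\quad \Phi=H(F\nu),\quad h=\Re M,\quad
 \theta=\arg M\in(-\tfrac\pi2,\tfrac\pi2),\quad u=\frac{\Re\Phi}{h}.
\]
The operator $\L$ refers to this $h$. Since $\Phi-uM$ is purely imaginary,
\begin{equation}\label{dec}
 g=\frac\Phi M=u+ive^{-i\theta}=u+v\sin\theta+iv\cos\theta,
 \qquad v=\frac{\Im(\Phi-uM)}{|M|}.
\end{equation}
The functions $u,v,\theta$ are real and smooth on $\D$, and $v(0)=0$.

\begin{lemma}\label{ident}
The following hold on $\D$.

\emph{(i)} $\L u=0$ and $\L(v^2)=|\nabla u|^2$.

\emph{(ii)} $\L\theta=-\tan\theta\,|\nabla\theta|^2$.

\emph{(iii)} $|v||\nabla\theta|\le|\nabla u|+|\nabla v|$.
\end{lemma}

\begin{proof}
(i) The function $hu$ is harmonic. So $\L u=0$ and $\L(u^2)=|\nabla u|^2$. Next,
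\[
 2hu\Re g=\Re\big((g+\bar g)gM\big)=\Re(g^2M)+h|g|^2 .
\]
Expanding $v^2=|g-u|^2$, we get
\begin{equation}\label{key}
 hv^2=hu^2-\Re(g^2M).
\end{equation}
The last term is harmonic, so $\L(v^2)=\L(u^2)$.

(ii) The functions $\log|M|$ and $\theta$ are harmonic conjugates. Hence
$\Delta\theta=0$ and their gradients are orthogonal. It remains to use
$\nabla\log h=\nabla\log|M|-\tan\theta\,\nabla\theta$.

(iii) Applying $\bar\partial$ to \eqref{dec} gives
$0=\bar\partial u+ie^{-i\theta}\bar\partial v+ve^{-i\theta}\bar\partial\theta$.
For real $\phi$ we have $|\nabla\phi|=2|\bar\partial\phi|$.
\end{proof}

Identity \eqref{key} may be viewed as a pointwise form of Clark's isometry.

Small values of $v$ cannot produce large jumps, so we cut them off. Given
$\delta>0$, choose $\chi\in C^2(\R)$ with
\[
 \chi=0\text{ on }(-\infty,\delta],\qquad 0\le\chi'\le1,\qquad
 \chi'=1\text{ on }[2\delta,\infty),\qquad|\chi''|\le2/\delta .
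\]
Then $0\le x^+-\chi(x)\le2\delta$. Let $U_1,\dots,U_4$ be the functions
$\chi(\pm v)\sin\theta$ and $\chi(\pm v)\cos\theta$, and put
\[
 e_\delta=(|\nabla u|^2+|\nabla v|^2)\one_{\{|v|\ge\delta\}} .
\]

\begin{lemma}\label{cut}
Along any path in $\D$,
\begin{equation}\label{split}
 \N_{9\delta}(g)\le\N_\delta(u)+\sum_{j=1}^4\N_\delta(U_j).
\end{equation}
Moreover, $|U_j|\le v^2/\delta$, $|\nabla U_j|^2\le6e_\delta$ and
$\L U_j\ge-6e_\delta/\delta$ for each $j$.
\end{lemma}

\begin{proof}
Replacing $v$ by $\chi(v)-\chi(-v)$ in \eqref{dec} changes $g$ by at most
$2\delta$. So if $g$ has an increment larger than $9\delta$, then one of
$u,U_1,\dots,U_4$ has an increment larger than $\delta$. This proves
\eqref{split}.

Lemma \ref{ident} is unchanged when $v$ is replaced by $-v$. It therefore
suffices to treat $U=\chi(v)\omega(\theta)$ with $\omega\in\{\sin,\cos\}$. On
the open set $\{v<\delta\}$ we have $U=0$. Suppose that $v\ge\delta$. Then
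$|U|\le v\le v^2/\delta$. Lemma \ref{ident}(i) gives
$2v\L v=|\nabla u|^2-|\nabla v|^2$. Together with Lemma \ref{ident}(iii), this
shows that
\[
 |\L v|\le e_\delta/(2\delta),\qquad v^2|\nabla\theta|^2\le2e_\delta .
\]
In particular $|\nabla U|^2\le(|\nabla v|+v|\nabla\theta|)^2\le6e_\delta$. By
\eqref{rules} and Lemma \ref{ident}(ii),
\[
 \L U=\omega\chi'\L v+\tfrac12\omega\chi''|\nabla v|^2
 +\chi\,(\tfrac12\omega''-\omega'\tan\theta)|\nabla\theta|^2
 +\chi'\omega'\,\nabla v\cdot\nabla\theta .
\]
The factor $\frac12\omega''-\omega'\tan\theta$ equals $-\frac32\sin\theta$ or
$-\frac12\cos\theta+\sin^2\theta/\cos\theta$. In both cases it is at least
$-\frac32$. Since $0\le\chi(v)\le v$, we obtain
$\L U\ge-(\frac12+1+3+\sqrt2)e_\delta/\delta\ge-6e_\delta/\delta$.
\end{proof}

\section{Weak type $(2,2)$ estimates}\label{S3}

Fix $r\in(0,1)$ and let $T$ be the first time at which $|B_t|=r$. Jensen's
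inequality gives $h|u|^p\le\Re H(|F|^p\nu)$. Hence, by (B1),
\begin{equation}\label{jensen}
 \E|u(B_T)|^p=\int_\T(h|u|^p)(r\xi)\,dm(\xi)\le\|F\|_{L^p(\nu)}^p .
\end{equation}
We prove the $L^2$ estimate up to an arbitrary stopping time, since this form
is needed for $p<2$. In time integrals, all functions are evaluated at $B_t$.

\begin{prop}\label{L2}
Let $\sigma\le T$ be a stopping time, and put
\[
 \mathcal E=\E\int_0^\sigma|\nabla u|^2dt=\E\,u(B_\sigma)^2-u(0)^2 .
\]
Then for $\lambda>0$ and $n\ge1$,
\[
 \P\big(\N_\lambda(g(B_t):t\le\sigma)\ge n\big)
 \le C\,\frac{\log(en)}{n\lambda^2}\,\mathcal E .
\]
\end{prop}

\begin{proof}
Let $\delta=\lambda/9$ and $\tau=\sigma\wedge\inf\{t:v(B_t)^2\ge n\delta^2\}$.
Since $v(0)=0$, (B2) and Lemma \ref{ident}(i) give
\begin{equation}\label{stop}
 \E\,v(B_\tau)^2\le\mathcal E,\qquad\text{and so}\qquad
 \P(\tau<\sigma)\le\frac{\mathcal E}{n\delta^2}.
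\end{equation}

Next we estimate the energy of $v$ in a dyadic range. For $y>0$ let
$\psi(x)=y\log(1+x/y)$. By \eqref{rules} and Lemma \ref{ident}(i),
\[
 \L\big(\psi(v^2)\big)=\frac{y}{y+v^2}|\nabla u|^2-\frac{2yv^2}{(y+v^2)^2}|\nabla v|^2
 \le|\nabla u|^2-\frac14|\nabla v|^2\one_{\{y\le v^2\le4y\}} .
\]
The function $\psi(v^2)$ is nonnegative and vanishes at $0$. So (B2) yields
\[
 \E\int_0^\tau|\nabla v|^2\one_{\{y\le v^2\le4y\}}\,dt\le4\mathcal E .
\]
Sum this over $y=4^j\delta^2$ with $0\le j\le\log_4n$. As $v^2\le n\delta^2$
before time $\tau$, we get
\begin{equation}\label{energy}
 \E\int_0^\tau e_\delta\,dt\le5\log(en)\,\mathcal E .
\end{equation}

Now apply Lemma \ref{semi} on $[0,\tau]$. For $u(B)$ it gives
$\delta^2\E\N_\delta(u(B_t):t\le\tau)\le16\mathcal E$. For $U_j(B)$ we use
$U_j(0)=0$, Lemma \ref{cut}, \eqref{stop} and \eqref{energy} to obtain
\[
 \delta^2\,\E\N_\delta(U_j(B_t):t\le\tau)
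 \le(96+24)\,\E\int_0^\tau e_\delta\,dt+2\,\E\,v(B_\tau)^2
 \le C\log(en)\,\mathcal E .
\]
By \eqref{split}, $\lambda^2\E\N_\lambda(g(B_t):t\le\tau)\le C\log(en)\mathcal E$.
Markov's inequality and \eqref{stop} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{brown} in the case $p=2$]
Take $\sigma=T$ in Proposition \ref{L2}, use \eqref{jensen}, and let $r\to1$.
\end{proof}

\section{Weak type $(p,p)$ estimates}\label{S4}

For $p<2$ a single stopping time replaces the Calder\'on--Zygmund
decomposition. No doubling property of $\nu$ is needed, because the martingale
$u(B)$ has continuous paths.

\begin{proof}[Proof of Theorem \ref{brown} in the case $1\le p<2$]
Define $s>0$ by $s^2=n\lambda^2/\log(en)$, and let
$\sigma=T\wedge\inf\{t:|u(B_t)|\ge s\}$. By optional stopping and
\eqref{jensen}, $\E|u(B_\sigma)|^p\le\|F\|_p^p$. Hence
\[
 \P(\sigma<T)\le s^{-p}\|F\|_p^p .
\]
If $|u(0)|\ge s$, then $\sigma=0$ and $\mathcal E=0$. Otherwise
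$|u(B_\sigma)|\le s$, and
\[
 \mathcal E\le s^{2-p}\,\E|u(B_\sigma)|^p\le s^{2-p}\|F\|_p^p .
\]
In both cases Proposition \ref{L2} gives
\[
 \P\big(\N_\lambda(g(B_t):t\le T)\ge n\big)
 \le\P(\sigma<T)+Cs^{-2}\mathcal E\le Cs^{-p}\|F\|_p^p .
\]
Letting $r\to1$ completes the proof.
\end{proof}

\section{A transference principle}\label{S5}

Let $W$ be the process of (B4), and let $T(s)$ be the first time at which
$|W_t|=s$. Fix $\alpha$, put $\alpha'=\alpha/2+\pi/4$, and define
\[
 S=\{w:\tfrac12\le|w|\le4,\ |\arg w|\le\alpha'\}.
\]

\begin{lemma}\label{loop}
There is $p_\alpha>0$ such that the following holds for every holomorphic $G$
on $\Pi$ and every starting point of modulus $1$. With probability at least
$p_\alpha$, the set $W([0,T(8)])$ meets $S$ and
\[
 \diam G\big(W([0,T(8)])\big)\ge\diam G(S).
\]
\end{lemma}

\begin{proof}
Let $\Pi_8=\Pi\cap\{|w|<8\}$. The rectangle
$[\frac14\cos\alpha',5]\times[-5,5]$ lies in $\Pi_8$ and contains $S$ in its
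interior. Prolong each side slightly at both ends, within $\Pi_8$. Let
$\Gamma:[1,2]\to\Pi_8$ be a path that starts at $1$ and runs along each of the
four prolonged sides.

Consider a path uniformly within $\eta$ of $\Gamma$, where $\eta=\eta(\alpha)$
is small. It starts in $S$. Its four arcs that follow the sides cross near the
corners, so its range contains a closed curve winding once around $S$. Thus $S$
lies in a bounded component of the complement of this curve, and that component
is relatively compact in $\Pi$. Apply the maximum principle to $G(w)-G(w')$ in
each variable. It shows that the image of the curve has diameter at least
$\diam G(S)$.

Now consider the continuous paths $[0,2]\to\R^4$ whose image under
$b\mapsto|(b_1,b_2,b_3)|+ib_4$ has modulus less than $8$ throughout and is at
distance less than $\eta$ from $\Gamma$ on $[1,2]$. They form an open set,
which contains a path from every point of the unit sphere. By the support
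theorem for Brownian motion, its probability is positive from each such
starting point. This probability is lower semicontinuous in the starting point,
so it has a positive minimum on the sphere.
\end{proof}

We shall use the elementary fact that if $0\le X\le L$ and $\E X\ge\varepsilon L$,
then
\begin{equation}\label{rev}
 \operatorname{Prob}(X\ge\varepsilon L/2)\ge\varepsilon/2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{trans}]
We may assume that $n$ is an integer. The map $w=(\xi+z)/(\xi-z)$ sends $\D$
onto $\Pi$ and $\gamma_{\xi,\beta}(s)$ to $se^{i\beta}$. Write $G(w)=g(z)$. By
(B3), it suffices to count the jumps of $G(W)$, where $W$ starts at $1$.
Choose $|\beta|\le\alpha$ and $1\le s_1<t_1\le\dots\le s_n<t_n$ with
\[
 |G(t_ie^{i\beta})-G(s_ie^{i\beta})|>\lambda,\qquad1\le i\le n .
\]

For $0\le j\le\log_2t_n$ put
\[
 S_j=2^jS,\qquad d_j=\diam G(S_j),\qquad I_j=[T(2^j),T(2^{j+3})].
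\]
Let $E_j$ be the event that $W(I_j)$ meets $S_j$ and $\diam G(W(I_j))\ge d_j$.
If $k\ge j+3$, then $I_j$ ends no later than $I_k$ begins. Lemma \ref{loop},
scaling and the strong Markov property show that $E_j$ has probability at least
$p_\alpha$. They also show that $E_j\cap E_k$ has probability at least
$p_\alpha^2$ for $k\ge j+3$.

Call $j$ \emph{rough} if $d_j>\lambda/4$, and let $D$ be the sum of
$d_j/\lambda$ over the rough $j$. By Cauchy's estimate, the curve
$G(se^{i\beta})$, $2^j\le s\le2^{j+1}$, has length at most $A_\alpha d_j$ for
some constant $A_\alpha$. So the number of pairs $(s_i,t_i)$ with an endpoint in
$[2^j,2^{j+1})$ is at most $A_\alpha d_j/\lambda+2$. For rough $j$ this is at
most $(A_\alpha+8)d_j/\lambda$.

\medskip
\noindent\textbf{Case $(A_\alpha+8)D>n/2$.}
Let $j$ be rough and $l=\lfloor4d_j/\lambda\rfloor$, so that $l\ge2d_j/\lambda$.
On $E_j$, the continuous function $G(W)$ has $l$ successive increments of size at
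least $d_j/l\ge\lambda/4$ inside $I_j$. Choose a residue class modulo $3$ that
carries at least a third of $D$. Summing over the rough $j$ in this class gives
\[
 \N_{\lambda/8}(G(W))\ge\sum_j\frac{2d_j}{\lambda}\one_{E_j}.
\]
By \eqref{rev}, the right side is at least $p_\alpha D/3$ with probability at
least $p_\alpha/2$.

\medskip
\noindent\textbf{Case $(A_\alpha+8)D\le n/2$.}
Put $j_i=\lfloor\log_2s_i\rfloor$ and $k_i=\lfloor\log_2t_i\rfloor$. For at least
$n/2$ indices $i$, neither $j_i$ nor $k_i$ is rough. For these $i$,
\[
 |G(w)-G(w')|>\lambda/2\qquad\text{for all }w\in S_{j_i},\ w'\in S_{k_i}.
\]
In particular $S_{j_i}$ and $S_{k_i}$ are disjoint, so $k_i\ge j_i+3$. On
$E_{j_i}\cap E_{k_i}$, the function $G(W)$ has an increment larger than
$\lambda/2$ between a time in $I_{j_i}$ and a time in $I_{k_i}$.

Keep every other one of these indices. At least $n/4$ remain, and any two
remaining indices $i<i'$ satisfy $j_{i'}\ge k_i+3$. The corresponding time
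intervals therefore do not overlap. Summing over the remaining indices gives
\[
 \N_{\lambda/8}(G(W))\ge\sum_i\one_{E_{j_i}\cap E_{k_i}}.
\]
By \eqref{rev}, the right side is at least $p_\alpha^2n/8$ with probability at
least $p_\alpha^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By homogeneity we may assume that $\mu(\T)=1$. We may also assume that $f$ is
real, because
$\N_\lambda(a+ib)\le\N_{\lambda/2}(a)+\N_{\lambda/2}(b)$. Put $f_0=\int f\,d\mu$,
and define $\nu$ and $F$ by
\[
 \nu=\tfrac12(\mu+m),\qquad F\nu=\tfrac12(f\mu+f_0m).
\]
Since $Hm=1$, we have $H\nu=K\mu$ and $H(F\nu)=K(f\mu)$. So the function $g$ of
Theorem \ref{brown} is $C_\mu f$. The function $F$ is the convex combination of
$f$ and $f_0$ with weights $\frac12\frac{d\mu}{d\nu}$ and
$\frac12\frac{dm}{d\nu}$. Hence
\[
 \|F\|_{L^p(\nu)}^p\le\tfrac12\big(\|f\|^p_{L^p(\mu)}+|f_0|^p\big)\le\|f\|^p_{L^p(\mu)} .
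\]
Let $n'=\max(1,c_\alpha n)$. Integrating Theorem \ref{trans} against $\nu$ gives
\[
 \mu\big(\{\N_\lambda^\alpha(g)\ge n\}\big)
 \le2\nu\big(\{\N_\lambda^\alpha(g)\ge n\}\big)
 \le\frac{2}{c_\alpha}\,\P\big(\N_{\lambda/8}(g(B))\ge n'\big).
\]
Now apply Theorem \ref{brown}, noting that $c_\alpha n\le n'\le n$.
\end{proof}

\section{Variational and resolvent estimates}\label{S6}

\begin{proof}[Proof of Theorem \ref{var}]
We sort the increments by size, as in \cite{Bo89}. Let $g=C_\mu f$, $s>0$ and
$n_k=2^{k(q+2)/2}$. Suppose that $\N^\alpha_{2^{-k}s}(g)(\xi)<n_k$ for all
$k\ge0$. Then no increment exceeds $s$, and
\[
 V_q^\alpha(g)(\xi)^q\le\sum_{k\ge1}(2^{1-k}s)^qn_k=(C_qs)^q,
\]
where $C_q<\infty$ because $q>2$. By Theorem \ref{main}, for $p\in\{1,2\}$,
\[
 \mu\big(\{V_q^\alpha(g)>C_qs\}\big)
 \le C_\alpha\frac{\|f\|_p^p}{s^p}\sum_{k\ge0}\Big((1+kq)\,2^{-k(q-2)/2}\Big)^{p/2}.
\]
The series converges, which proves both weak type bounds. The operator is
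sublinear, so the Marcinkiewicz interpolation theorem gives the strong type
bounds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) By Clark's theorem \cite{Cl}, $g=C_\mu f$ for some $f$ with
$\|f\|_{L^2(\mu)}=\|g\|_{H^2}$.

(ii) By the spectral theorem,
\[
 G(z)=\int\frac{f(t)\,d\mu(t)}{t-z}\bigg/\int\frac{d\mu(t)}{t-z},
 \qquad\|f\|_{L^2(\mu)}\le\|\psi\| .
\]
For $L>0$ let $w_L(z)=(z-iL)/(z+iL)$. Transport $\mu$ and $f$ to $\T$ by $w_L$,
and call the results $\mu_L$ and $f_L$. A direct computation gives
\[
 C_{\mu_L}f_L(w_L(z))
 =\int\frac{(1+it/L)f(t)\,d\mu(t)}{t-z}\bigg/\int\frac{(1+it/L)\,d\mu(t)}{t-z}.
\]
As $L\to\infty$, this tends to $G(z)$ locally uniformly in the upper half-plane.
For $x\in\R$ and $0<y<L$, the radius ending at $w_L(x)$ contains the point
\[
 \frac{L-y}{L+y}\,w_L(x)=w_L\Big(\frac{x+iy}{1-ixy/L^2}\Big).
\]
So if $G(x+iy)$, $y>0$, has $n$ jumps larger than $\lambda$, then
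$\N^0_\lambda(C_{\mu_L}f_L)(w_L(x))\ge n$ for all large $L$. The claim follows
from Theorem \ref{main} and Fatou's lemma.
\end{proof}

\section{Lower estimates}\label{S7}

By (B4), $|W|$ is a four-dimensional Bessel process. It falls to a fraction
$\varepsilon$ of its current size with probability $\varepsilon^2$, and its
rescaled reciprocal then makes about $\varepsilon^{-2}$ unit jumps. The next
lemma makes this precise.

\begin{lemma}\label{bessel}
Let $Y$ be the reciprocal of a four-dimensional Bessel process started at $1$
and stopped at $2$. Let $\kappa$ be the number of steps of the nearest neighbour
walk formed by the successive distinct integer values of $Y$. Then
$\operatorname{Prob}(\kappa\ge x)\ge3c_0/x$ for $x\ge1$, where $c_0=2^{-10}$.
\end{lemma}

\begin{proof}
The function $|b|^{-2}$ is harmonic on $\R^4\setminus\{0\}$, so $Y^2$ is a local
martingale. Let $l=\lceil\sqrt{8x}\rceil$, so that $8x\le l^2\le32x$. The process
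$Y$ reaches $2l$ with probability
$(1-\frac14)/(4l^2-\frac14)\ge3/(16l^2)$.

From there, run the walk until it reaches $l$ or $3l$. Its square is a
martingale with increments at most $6l$, and it has to move by at least $3l^2$.
By Kolmogorov's inequality, this happens within $\lfloor l^2/8\rfloor$ steps with
probability at most $(l^2/8)\cdot36l^2/(9l^4)=\frac12$. Thus $\kappa\ge l^2/8\ge x$
with probability at least $3/(32l^2)\ge3c_0/x$.
\end{proof}

The following lemma places an analytic martingale along the radii.

\begin{lemma}\label{embed}
On $\T^{N+1}$ with Haar measure, let $X_0=X_0(\zeta_0)$ be a $\C^2$-valued
analytic polynomial, and let
\[
 X_k=X_{k-1}+d_k(\zeta_0,\dots,\zeta_{k-1})\,\zeta_k,\qquad1\le k\le N,
\]
with $d_k$ bounded Borel functions. Suppose that $X_N$ takes its values in a
closed convex set $\Lambda$. Then there are analytic polynomials $Q_l$ and radii
$0<r_{0,l}<\dots<r_{N,l}<1$ with the following properties.

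\emph{(i)} $Q_l(0)=X_0(0)$ and $Q_l(\T)\subset\Lambda$.

\emph{(ii)} Each Taylor coefficient of $Q_l$ tends to that of $X_0$.

\emph{(iii)} The law of $(Q_l(r_{0,l}\xi),\dots,Q_l(r_{N,l}\xi),Q_l(\xi))$ under
$m$ tends weakly to the law of $(X_0,\dots,X_N,X_N)$.
\end{lemma}

\begin{proof}
Convolve all the $X_k$ with a product of Fej\'er kernels. This preserves the
form of the sequence, the value $X_0(0)$ and the condition $X_N\in\Lambda$. The
convolutions converge to $X_k$ in $L^1$. By a diagonal argument we may therefore
assume that the $d_k$ are trigonometric polynomials.

For $\xi\in\T$ put $Q_l(\xi)=X_N(\xi,\xi^l,\dots,\xi^{l^N})$, and let
$r_{k,l}=1-l^{-k-1/2}$. For large $l$, the frequencies coming from $d_k\zeta_k$
lie in $[l^k/2,2l^k]$. So $Q_l$ is an analytic polynomial, (i) and (ii) hold,
and
\[
 Q_l(r_{k,l}\xi)-X_k(\xi,\xi^l,\dots,\xi^{l^k})\longrightarrow0
\]
uniformly in $\xi$. A nonzero integer polynomial has finitely many roots. Hence
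the law of $(\xi,\xi^l,\dots,\xi^{l^N})$ tends weakly to Haar measure, by Weyl's
criterion. This gives (iii).
\end{proof}

Let $\mathcal P$ be the set of pairs $(\mu,\sigma)$, where $\mu$ is a probability
measure on $\T$ and $\sigma$ is a real measure with $-\mu\le\sigma\le\mu$. It is
compact and metrizable in the weak$^*$ topology. For each pair, $\sigma=f\mu$
with $|f|\le1$, and
\begin{equation}\label{ratio}
 C_\mu f=\frac{H\sigma+\sigma(\T)}{H\mu+1}.
\end{equation}
This function depends continuously on the pair, locally uniformly in $\D$. So
the condition $\N^0_\lambda(C_\mu f)(\xi)\ge n$ defines an open subset of
$\mathcal P\times\T$. Apply the portmanteau theorem to the measures
$\delta_{(\mu,\sigma)}\otimes\mu$. It shows that
\begin{equation}\label{lsc}
 (\mu,\sigma)\longmapsto\mu\big(\{\N^0_\lambda(C_\mu f)\ge n\}\big)
 \quad\text{is lower semicontinuous on }\mathcal P .
\end{equation}

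Put $\Lambda=\{(z,\psi)\in\C^2:|\Re\psi|\le\Re z\}$. Let $Z$ and $\Psi$ be analytic
polynomials with $Z(0)=1$, $\Psi(0)\in\R$ and $(Z,\Psi)(\T)\subset\Lambda$. They
are the Herglotz transforms of the pair $((\Re Z)m,(\Re\Psi)m)\in\mathcal P$. For
$0<\tau\le1$, call such a pair \emph{$\tau$-strict} if $\Re Z>0$ and
$|\Re\Psi|\le(1-\tau)\Re Z$ on $\T$. Taking Fej\'er means and then convex
combinations with $(m,0)$ shows that the strict pairs are dense in $\mathcal P$.
The finitely supported pairs are dense as well.

\begin{prop}\label{dense}
Let $0<\eta<1$. There is $J_0=J_0(\eta)$ such that for every integer $J\ge J_0$,
every neighbourhood of a $\tau$-strict pair contains a pair $(\mu,f\mu)$ with
\[
 \mu\Big(\Big\{\N^0_\lambda(C_\mu f)\ge\frac{c_0}2J\log J\Big\}\Big)>1-\eta,
 \qquad\lambda=\frac{\tau\sqrt\eta}{30\sqrt J}.
\]
\end{prop}

\begin{proof}
Let $Z_0,\Psi_0$ be the polynomials of the given pair. Put $a=\Psi_0(0)$ and
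$b=10\lambda\le\tau/3$. Let $R>\max_\T|Z_0|\ge1$ be a large number, fixed in
Step 2, and put $R_j=4^jR$.

\medskip
\noindent\textbf{Step 1: the martingale.}
Choose $\zeta_0\in\T$ at random with law $(\Re Z_0)m$. Let $W$ be the process of
(B4), started at $z_0=Z_0(\zeta_0)$. Put
\[
 \varepsilon(w)=\min\{1/(8R_J),\ \Re w/2\}.
\]
Let $s_0=0$. Let $s_k$ be the first time after $s_{k-1}$ at which
$|W_t-z_{k-1}|=\varepsilon(z_{k-1})$, and write
\[
 z_k=W_{s_k}=z_{k-1}+\varepsilon(z_{k-1})\zeta_k,\qquad\zeta_k\in\T .
\]
Since $W$ is continuous and stays in $\Pi$, we have $s_k\to\infty$. Let $k_j$ be
the first $k$ with $|z_k|\ge3R_j/4$. Then
\begin{equation}\label{order}
 T(R_j/2)<s_{k_j}<T(R_j),\qquad j\ge1 .
\end{equation}

Let $\zeta'_1,\zeta'_2,\dots$ be uniform on $\T$, independent of each other and of
$(\zeta_0,W)$. We define complex numbers $\psi_k$, and real numbers $u_k,\rho_k$
through $\psi_k=u_kz_k+i\rho_k$. Set $\psi_0=\Psi_0(\zeta_0)$ and
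\begin{equation}\label{rec}
 \psi_k=\psi_{k-1}+u_{k-1}\varepsilon(z_{k-1})\zeta_k+b_k(\Re z_k)\zeta'_k .
\end{equation}
Here $b_k=b$ if $k\in\{k_1,\dots,k_J\}$ and $|u_{k-1}-u_0|\le\tau/2$, and $b_k=0$
otherwise. It follows that
\[
 u_k=u_{k-1}+b_k\Re\zeta'_k,\qquad\rho_k=\rho_{k-1}+b_k\Im(\zeta'_k\bar z_k).
\]
In particular $|u_k|\le1-\tau+\tau/2+b\le1$, so $(z_k,\psi_k)\in\Lambda$. In view of
\eqref{ratio}, we count the jumps of
\begin{equation}\label{gk}
 g_k=\frac{\psi_k+a}{z_k+1}=u_k+\frac{i\rho_k+a-u_k}{z_k+1}.
\end{equation}

\medskip
\noindent\textbf{Step 2: counting the jumps.}
For $1\le j\le J$ put $Y^j_t=R_j/|W_t|$ on $[T(R_j),T(2R_j)]$. By scaling and the
strong Markov property, these processes are, up to linear changes of time,
independent copies of the process in Lemma \ref{bessel}. Let $\kappa_j$ be the
corresponding numbers of steps.

Let $E_j$ be the event that
\[
 \sgn(\rho_{k-1})\,\Im(\zeta'_k\bar z_k)\ge|z_k|/2\qquad\text{for }k=k_j,
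\]
where $\sgn0=1$. Given $\zeta_0$, $W$ and the earlier $\zeta'_k$, this event has
probability $1/3$. So the variables $\kappa_j\one_{E_j}$ are independent, and each
is at least $x$ with probability at least $c_0/x$ for $x\ge1$.

Each of them therefore dominates stochastically the variable
$(c_0/\upsilon)\one_{\{c_0/J\le\upsilon\le c_0\}}$, with $\upsilon$ uniform on
$(0,1)$. This variable has mean $c_0\log J$ and second moment at most $c_0J$. By
Chebyshev's inequality,
\begin{equation}\label{ev1}
 \sum_{j=1}^J\kappa_j\one_{E_j}\ge\frac{c_0}2J\log J
\end{equation}
outside an event of probability at most $4/(c_0\log^2J)$. Choose $J_0$ so that
this is at most $\eta/4$.

Kolmogorov's inequality for the partial sums of $b\Re\zeta'_{k_j}$ shows that
\begin{equation}\label{ev2}
 b_{k_j}=b\quad\text{for all }j\le J
\end{equation}
outside an event of probability at most $2Jb^2/\tau^2\le\eta/4$. The law of
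$\max_{j,t}Y^j_t$ does not depend on $R$. We can therefore choose $R$, and then an
integer $N$, so that
\begin{equation}\label{ev3}
 \max_{j,t}\,(Y^j_t)^2\le R/8,\qquad s_N>T(2R_J)
\end{equation}
outside an event of probability at most $\eta/4$.

Suppose that \eqref{ev1}--\eqref{ev3} hold, and fix $j$ for which $E_j$ occurs. For
$t\in[T(R_j),T(2R_j)]$ let $k(t)$ be the last index with $s_k\le t$. By
\eqref{order} and \eqref{ev3}, $k_j\le k(t)<k_{j+1}$ and $k(t)<N$. In the range
$k_j\le k<k_{j+1}$ the numbers $u_k$ and $\rho_k$ are constant, and
\[
 |i\rho_k+a-u_k|\ge|\rho_k|\ge b|z_{k_j}|/2\ge bR_j/4 .
\]
Since $|w+1|\ge\max(1,|w|)$ on $\Pi$,
\[
 \Big|\frac{R_j}{|z_{k(t)}+1|}-Y^j_t\Big|
 \le R_j|z_{k(t)}-W_t|+\frac{(Y^j_t)^2}{R_j}\le\frac14 .
\]
So each of the $\kappa_j$ unit steps of $Y^j$ changes $R_j/|z_{k(t)}+1|$ by at least
$1/2$. By \eqref{gk}, it changes $g_{k(t)}$ by at least $b/8>\lambda$. We conclude
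that
\begin{equation}\label{many}
 \N_\lambda(g_k:0\le k\le N)\ge\frac{c_0}2J\log J
\end{equation}
with probability at least $1-3\eta/4$.

\medskip
\noindent\textbf{Step 3: passage to the circle.}
For ordinary Brownian motion the variables $\zeta_1,\dots,\zeta_N$ would be
independent and uniform. By (B1), the law of
$(\zeta_0,\zeta_1,\zeta'_1,\dots,\zeta_N,\zeta'_N)$ therefore has density $\Re z_N$
with respect to Haar measure on $\T^{2N+1}$.

Regard $(z_k,\psi_k)$ as a function on this torus. By \eqref{rec}, it is obtained
from $(z_{k-1},\psi_{k-1})$ by adding
\[
 \text{first}\quad\varepsilon(z_{k-1})\,(1,u_{k-1})\,\zeta_k,\qquad
 \text{then}\quad(0,b_k\Re z_k)\,\zeta'_k .
\]
Each coefficient is a bounded Borel function of the earlier variables. So Lemma
\ref{embed} applies, with $2N$ steps and $X_0=(Z_0,\Psi_0)$. By its parts (i) and
(ii), the polynomials $Q_l$ define pairs $(\mu_l,f_l\mu_l)\in\mathcal P$ that
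converge to the given pair and satisfy $\int f_l\,d\mu_l=a$.

Condition \eqref{many} is open among the sequences $(z_k,\psi_k)$ with
$\Re z_k>-1$. The density of $\mu_l$ is the real part of the first component of
$Q_l(\xi)$. By \eqref{ratio}, Lemma \ref{embed}(iii) and the portmanteau theorem for
nonnegative lower semicontinuous functions,
\[
 \liminf_{l\to\infty}\mu_l\Big(\Big\{\N^0_\lambda(C_{\mu_l}f_l)\ge\frac{c_0}2J\log J\Big\}\Big)
 \ge1-\frac{3\eta}4 .
\]
Any sufficiently large $l$ gives the required pair.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(i) Apply Proposition \ref{dense} to the pair $(m,0)$, with $\tau=1$ and
$\eta=1/2$. Let $J\ge J_0$ be the least integer with $c_0J\log J\ge2n$. Then
$J\le Cn/\log(en)$, so the resulting $\lambda$ is at least $c\sqrt{\log(en)/n}$. By
\eqref{lsc}, the resulting pair can be replaced by a finitely supported one.

(ii) For $k\ge1$ let $\mathcal U_k$ be the set of pairs such that, for some
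$\lambda<2^{-k}$,
\[
 \mu\big(\{\lambda^2\N^0_\lambda(C_\mu f)\ge k\,\ell(\lambda)\}\big)>1-2^{-k}.
\]
It is open by \eqref{lsc}. To see that it is dense, apply Proposition \ref{dense}
with $\eta=2^{-k}$ and let $J\to\infty$. Then $\lambda\to0$ and
$\lambda^2J\log J\ge c_{\tau,\eta}\log(1/\lambda)$, whereas
$\ell(\lambda)=o(\log(1/\lambda))$.

Let $\mathcal V_k$ be the set of pairs such that $\mu(O)>1-2^{-k}$ for some open
set $O$ with $m(O)<2^{-k}$. It is open, and it is dense because it contains the
finitely supported pairs. By Baire's theorem, some pair lies in every
$\mathcal U_k\cap\mathcal V_k$. For this pair, let $\lambda_k$ be the number provided
by $\mathcal U_k$. The Borel--Cantelli lemma shows that $\mu$ is singular. It also
shows that, $\mu$-almost everywhere,
$\lambda_k^2\N^0_{\lambda_k}(C_\mu f)\ge k\,\ell(\lambda_k)$ for all large $k$.
\end{proof}

\end{document}
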